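# The I-MMSE relation with feedback under optimal moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Song computed the derivative of mutual information with respect to the gain of a Gaussian channel with feedback or memory. They assumed a differentiable encoder and strong integrability. We find the optimal moment conditions. For arbitrary measurable encoders, the moment that guarantees $k$ continuous derivatives is $\|X\|^k\log\|X\|$ in discrete time and $\|X\|^{k+2}$ in continuous time. Under these conditions we give an I-MMSE relation containing no derivative of the encoder. We prove Han and Song's continuous-time formula with their exponent $8+\varepsilon$ lowered to the optimal value $2$ and with their auxiliary hypotheses removed. Finally, under finite energy alone, every continuous pair of curves with $0<\rho^2\,\mathrm{mmse}<2I$ on a compact interval of positive gains is realized by a single feedback encoder.

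## 1. Introduction

### 1.1 The model

Let $W$ be a message with law $\pi$ on a standard Borel space. An *encoder* is a real Borel function $g_t(w,y)$ that depends on the continuous path $y$ only through $y|_{[0,t]}$. For each gain $\rho$ in an open interval $U$, we assume that
$$Y_t=\rho\int_0^tX_s\,ds+B_t,\qquad X_t=g_t(W,Y),\qquad 0\le t\le T,\tag{1}$$
has a weak solution with $\|X\|<\infty$ almost surely. Here $B$ is a Brownian motion in a filtration to which $Y$ is adapted and in which $W$ is known at time $0$. The norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$ are those of $L^2[0,T]$. Taking $W$ to be an input process covers channels with memory. We write $X^\rho$, $Y^\rho$, $E_\rho$ when the gain must be shown.

The *discrete-time* channel is
$$\eta_i=\rho g_i(W,\eta_1,\dots,\eta_{i-1})+Z_i,\qquad 1\le i\le n,$$
with independent standard normal $Z_i$. It is the case of (1) in which $T=n$, $\eta_i=Y_i-Y_{i-1}$, and $g_t=g_i$ on $(i-1,i]$. The likelihood then depends only on $\eta$, so this embedding changes neither the information nor the posterior.

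Let $\imath=\imath_\rho(W,Y)$ be the information density, and put
$$I(\rho)=I(W;Y)=E_\rho\,\imath,\qquad S=\int_0^TX\,dB,$$
$$\hat X_t=E[X_t\mid Y_0^T],\qquad \tilde X_t=E[X_t\mid Y_0^t],\qquad \mathrm{mmse}(\rho)=E_\rho\|X-\hat X\|^2.$$

### 1.2 Previous results

Without feedback, Guo, Shamai and Verdú [3] proved that $I'=\rho\,\mathrm{mmse}$ for inputs of finite energy. They noted that this fails with feedback. Wu and Verdú [13] weakened the energy assumption for the scalar channel without feedback. Duncan's causal identity [2],
$$I(\rho)=\tfrac12\rho^2E\|X-\tilde X\|^2,\tag{2}$$
does survive feedback, as Kadota, Zakai and Ziv [5] showed.

The strongest I-MMSE relation with feedback that I know is that of Han and Song [4]:
$$I'=\rho\,\mathrm{mmse}+\rho^2E\int_0^T\big(X[\dot g]-\hat X\dot g\big)\,dt+\rho\, E\int_0^T\big(\dot g-[\dot g]\big)\,dY.\tag{3}$$
Here $\dot g=\partial_\rho g(W,Y^\rho)$, and $[\dot g]$ is $E[\partial_\rho g(w,Y^\rho)\mid Y^\rho]$ evaluated at $w=W$.

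In discrete time [4, Theorem 3.1], they require a differentiable encoder and square-integrable local suprema of $X$, $\dot g$ and $[\dot g]$. In continuous time [4, Theorems 4.2 and 4.4], they require pathwise differentiability in $\rho$ and the following conditions, for compact $J$:

* **(H1)** $E\int_0^T\sup_{\rho\in J}|X_t^\rho|^2\,dt<\infty$.
* **(H2)** $E\int_0^T\sup_{\rho\in J,\,w}|\partial_\rho g_t(w,Y^\rho)|^{8+\varepsilon}\,dt<\infty$.
* **(H3)** This derivative is Lipschitz in $\rho$ in $L^{2+\varepsilon}$, uniformly in $w$.
* **(H4)** Either the energy is deterministically bounded, or it has no positive atoms and is finite along Brownian paths.

They list weaker assumptions and higher derivatives as open directions.

Three other works are closely related. Palomar and Verdú [8] express the derivative of information through the score for general channels, under regularity conditions. Üstünel [11] computes derivatives for adapted perturbations of Brownian motion that are Malliavin differentiable. Sedighizad and Seyfe [10] give gradient formulas for general discrete-time models, including feedback channels.

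### 1.3 New results

Call a family $F_\rho$ *locally uniformly integrable* (LUI) if, for every compact $J\subset U$,
$$\lim_{K\to\infty}\ \sup_{\rho\in J}E_\rho\big[|F_\rho|;\,|F_\rho|>K\big]=0.$$
This holds, for example, if $E\sup_{\rho\in J}|F_\rho|<\infty$ for every such $J$. Define
$$\kappa(x)=\begin{cases}\log(e+x)&\text{in discrete time,}\\ 1+x^2&\text{in continuous time.}\end{cases}$$

**Theorem 1 (measurable encoders).** *Let $k\ge1$ be an integer and suppose that $\|X\|^k\kappa(\|X\|)$ is LUI. Then $I\in C^k(U)$, its $k$-th derivative is given by (9) below, and*
$$I'=E[S\,\imath],\qquad I''=E\big[(S^2-\|X\|^2)\,\imath\big]+E\operatorname{Var}(S\mid Y)\quad(\text{if }k\ge2).\tag{4}$$
*At every $\rho\ne0$ with $E_\rho\|X\|^2<\infty$,*
$$I'=\rho\,\mathrm{mmse}+\rho\,E\|\hat X-\tilde X\|^2+\frac{\rho^2}{2}E\big[S\,\|X-\tilde X\|^2\big].\tag{5}$$
*If $W$ takes finitely many values, $\kappa(x)=\log(e+x)$ suffices in continuous time too.*

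The form of the first identity in (4) goes back to [8]. What is new is its validity for all measurable encoders under optimal moment conditions. In discrete time, Han and Song's energy assumption alone is more than enough for $k=1$. In continuous time, bounded energy alone gives $I\in C^\infty$.

Formula (3) cannot extend to all measurable encoders. Take $n=2$, $W\sim N(0,1)$, $X_1=1$ and $X_2=W\mathbf 1\{\eta_1>0\}$. At each fixed $\rho$ the pathwise derivative vanishes almost surely. Yet $I=\frac12P(Z_1<\rho)\log(1+\rho^2)$, so
$$I'-\rho\,\mathrm{mmse}=\tfrac12\varphi(\rho)\log(1+\rho^2),$$
where $\varphi$ is the standard normal density. Theorem 1 covers this example.

For differentiable encoders, smoothness can replace the third moment. Suppose that all $Y^r$ are defined on one filtered space $(\Omega,\mathbb P)$, with the same $W$ and $B$. Adjoin a second message $W'$, known at time $0$, and consider two laws:

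* Under $\mathbb P'=\mathbb P\otimes\pi$, the message $W'$ is independent of everything else.
* Under $Q_\rho$, it is a fresh sample from the posterior of $W$ given $Y^\rho$.

We take Itô integrals under $\mathbb P'$. Since $Q_\rho\ll\mathbb P'$ (Section 4), they are also defined $Q_\rho$-almost surely. Put
$$D^r=g(W,Y^r)-g(W',Y^r),\qquad X'=g(W',Y^\rho).$$

**Condition $(D_q)$.** For every $\rho$ there is a progressive process $\dot D^\rho$ such that $E_{Q_\rho}\|\dot D^\rho\|^q$ is locally bounded in $\rho$ and
$$\lim_{r\to\rho}E_{Q_\rho}\Big\|\frac{D^r-D^\rho}{r-\rho}-\dot D^\rho\Big\|^q=0.$$

**Theorem 2 (the Han–Song formula).** *Let $2\le p<\infty$ and $1/p+1/q=1$. If $\|X\|^p$ is LUI and $(D_q)$ holds, then $I\in C^1(U)$ and*
$$I'(\rho)=\rho\,\mathrm{mmse}(\rho)+\rho\,E_{Q_\rho}\int_0^T\dot D^\rho_t\,\big(dY^\rho_t-\rho X'_t\,dt\big).\tag{6}$$
*If $p=q=2$, then also*
$$|I'-\rho\,\mathrm{mmse}|\le|\rho|\sqrt{2I\;E_{Q_\rho}\|\dot D^\rho\|^2}.\tag{7}$$

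By the mean value theorem and dominated convergence, (H2) with exponent $2$ implies $(D_2)$. Expanding $\dot D^\rho=\dot g-\partial_\rho g(W',Y^\rho)$ and conditioning turns (6) into (3). The anticipating term $E\int[\dot g]\,dY$ is read as $E_{Q_\rho}\int\partial_\rho g(W',Y^\rho)\,dY$, which is how it arises in [4].

Thus **(3) holds with $8+\varepsilon$ replaced by $2$, and with (H3) and (H4) deleted.** Proposition 9 gives the same improvement when the encoder itself depends on $\rho$.

**Theorem 3 (optimality).** *Let $U=(0,\infty)$.*

*(a) Let $k\ge1$, and let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing with*
$$\liminf_{x\to\infty}\frac{\Phi(x)}{x^k\kappa(x)}=0.$$
*There is an encoder with $E\sup_\rho\Phi(\|X^\rho\|)<\infty$ for which $I$ is finite and nowhere $k$ times differentiable. In discrete time, $n=3$ suffices.*

*(b) Let $2\le p<3$, $q\ge1$ and $1/p+1/q>1$. There is a continuous-time encoder with*
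$$E\sup_\rho\|X^\rho\|^p<\infty,\qquad E\sup_{\rho,w}\|\partial_\rho g(w,Y^\rho)\|^q<\infty,$$
*which satisfies $(D_q)$ and for which $I$ is nowhere differentiable.*

*In both parts, $\rho\mapsto g(w,Y^\rho)$ is $C^\infty$ for every $w$ and every outcome.*

Theorems 1–3 give two exact criteria.

* The condition $E\sup_\rho\Phi(\|X^\rho\|)<\infty$ forces $I\in C^k$ for all encoders **if and only if** $\liminf_{x\to\infty}\Phi(x)/(x^k\kappa(x))>0$.
* In continuous time, for $p\ge2$ and $q\ge1$, the conditions "$\|X\|^p$ is LUI" and $(D_q)$ force differentiability **if and only if** $p\ge3$ or $1/p+1/q\le1$.

In particular, under (H1) the exponent $2$ in the weakened (H2) is optimal.

By (2), every encoder of finite energy satisfies $0\le\rho^2\,\mathrm{mmse}\le2I$. The last theorem shows that these are essentially the only constraints.

**Theorem 4 (finite energy alone).** *Let $J\subset(0,\infty)$ be a compact interval. Let $F_1,F_2$ be continuous on $J$ with $0<\rho^2F_2(\rho)<2F_1(\rho)$. There is a continuous-time encoder, independent of $\rho$, with $E\sup_\rho\|X^\rho\|^2<\infty$ and*
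$$I=F_1,\qquad \mathrm{mmse}=F_2\qquad\text{on }J.$$

## 2. Preliminaries

Constants $C$ are uniform over gains in a compact subset of $U$.

For a progressive process $f$, put $f^{[m]}_t=f_t\mathbf 1\{\int_0^tf_s^2\,ds\le m\}$. On $\{\|f\|^2<m\}$, define $\int f\,dB=\int f^{[m]}dB$. This defines the integral on $\{\|f\|<\infty\}$. Since $\|f^{[m]}\|^2\le m$, monotone convergence gives
$$E\Big[\exp\Big(\int f\,dB-\tfrac12\|f\|^2\Big);\ \|f\|<\infty\Big]\le1.\tag{8}$$

Let $\gamma$ be Wiener measure and $\Lambda=\pi\otimes\gamma$. On the space of pairs $(w,y)$, put $A=\|g(w,y)\|^2$ and $\Omega_0=\{A<\infty\}$. On $\Omega_0$ let $M=\int g\,dy$.

**Lemma 5.** *The law of $(W,Y^\rho)$ has $\Lambda$-density $L_\rho=\mathbf 1_{\Omega_0}\exp(\rho M-\rho^2A/2)$.*

*Proof.* This is the standard localized Girsanov formula; compare [7, Chapter 7]. Weight the probability by
$$\exp\Big(-\rho\int X^{[m]}dB-\tfrac12\rho^2\|X^{[m]}\|^2\Big).$$
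Then $Y^{[m]}=B+\rho\int_0^\cdot X^{[m]}dt$ becomes a Brownian motion independent of $W$. It agrees with $Y$ until the energy exceeds $m$, so the events $\{A(W,Y^{[m]})<m\}$ and $\{A(W,Y)<m\}$ coincide. On this event $Y^{[m]}=Y$, and the reciprocal of the weight is $L_\rho(W,Y^{[m]})$. Let $m\to\infty$. ∎

Stochastic integrals are preserved under absolutely continuous changes of measure. Hence
$$S=M-\rho A,\qquad \imath_\rho=\log\frac{L_\rho}{\bar L_\rho},\qquad\text{where } \bar L_\rho(y)=\int L_\rho(w,y)\,\pi(dw).$$
Put $R=1+\|X\|+|S|$.

**Lemma 6.** *We have $|\imath_\rho|\le C\kappa(R)+\zeta_\rho$, where $\zeta_\rho\ge0$ and $E_\rho e^{\zeta_\rho}\le3$. For a finite message set, this holds with $\kappa$ replaced by $1$.*

*Proof.* We always have $E_\rho e^{-\imath}\le1$. It therefore suffices to find $\xi$ with $E_\rho e^\xi\le1$ and $\imath\le C\kappa(R)+\xi$. We then take $\zeta=\max(0,\xi,-\imath)$.

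In continuous time, $\imath=\rho S+\rho^2A/2-\log\bar L_\rho$. Take $\xi=-\log\bar L_\rho$.

In discrete time, let $f_\eta$ be the Lebesgue density of $\eta$, and let $f_0(x)=c_n(1+|x|)^{-n-1}$ be a probability density on $\mathbb R^n$. Take $\xi=\log(f_0(\eta)/f_\eta(\eta))$. Since $1+|\eta|\le(1+|Z|)(1+|\rho|\|X\|)$,
$$\imath-\xi=-\tfrac12|Z|^2+(n+1)\log(1+|\eta|)+\text{const}\le C\log(e+\|X\|).$$

For a finite message set, $\imath\le-\log\pi(\{W\})\le C$. Take $\xi=0$. ∎

**Lemma 7.** *Let $\Psi(x)=x^s$ with $s\ge1$, or $\Psi(x)=x^k\kappa(x)$. If $\Psi(\|X\|)$ is LUI, then so is $\Psi(R)$.*

*Proof.* The function $\Psi$ is continuous and increasing, vanishes at $0$, and satisfies $\Psi(2x)\le C\Psi(x)$. For such functions the Burkholder–Davis–Gundy inequality [9, Chapter IV, §4] states that $E\Psi(|\int f\,dB|)\le CE\Psi(\|f\|)$. Therefore
$$E_\rho\Psi\Big(\Big|\int(X-X^{[m]})\,dB\Big|\Big)\le CE_\rho\big[\Psi(\|X\|);\ \|X\|^2>m\big].$$
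The right side tends to $0$ locally uniformly as $m\to\infty$. For fixed $m$, (8) shows that $\int X^{[m]}dB$ has sub-Gaussian tails, uniformly in $\rho$. Now use $\Psi(x+y)\le C(\Psi(x)+\Psi(y))$. ∎

## 3. Proof of Theorem 1

**Integrability.** Splitting according to whether $\zeta\le4k\log R$ gives
$$R^k\zeta\le4kR^k\log R+\zeta e^{\zeta/4}.$$
Since $\log R\le\kappa(R)$, Lemmas 6 and 7 show that $(1+|\imath|)R^k$ is LUI in every case of the theorem.

**Continuity.** Call a family $F_\rho$ *regular* if it is LUI and $\rho\mapsto F_\rho$ is continuous in $\Lambda$-measure on $\Omega_0$. For a regular family, $\rho\mapsto L_\rho F_\rho$ is continuous in $L^1(\Lambda)$. Indeed, $L_\rho$ is continuous in $L^1$ by Scheffé's lemma. This proves the claim for uniformly bounded $F_\rho$, and truncation gives the general case.

On $\Omega_0$ put $h_j=\partial_\rho^jL_\rho/L_\rho$. Then
$$\sum_{j\ge0}h_j\frac{\theta^j}{j!}=e^{\theta S-\theta^2A/2}.$$
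Thus $h_1=S$, $h_2=S^2-A$ and $|h_j|\le CR^j$. In particular, $h_0,\dots,h_k$ are regular.

It follows that $\int L_\rho h_j\,d\pi$ is continuous in $L^1(\gamma)$ for $j\le k$. Also, $\bar L_\rho>0$ for all $\rho$ at almost every point of $\Omega_0$. Hence $\imath_\rho$ and
$$\bar h_j:=\bar L_\rho^{-1}\int L_\rho h_j\,d\pi=E_\rho[h_j\mid Y]$$
are continuous in measure.

**Differentiation.** By Fubini's theorem, for $\gamma$-almost every $y$ we have $\int_J\int L_\rho|h_j|\,d\pi\,d\rho<\infty$ for all compact $J$ and all $j\le k$. For such $y$, the function $\rho\mapsto\bar L_\rho(y)$ is locally absolutely continuous. It lies in the Sobolev space $W^{k,1}_{\rm loc}(U)$, with derivatives $\int L_\rho h_j\,d\pi$.

Thus, at almost every point of $\Omega_0$, the function $\rho\mapsto L_\rho\imath_\rho$ lies in $W^{k,1}_{\rm loc}$. Its $k$-th derivative is $L_\rho\Theta_k$, where
$$\Theta_k=h_k\imath+\sum_{j=1}^k\binom kjh_{k-j}\Big(\mathrm{cum}_j(h_1,\dots,h_j)-\mathrm{cum}_j(\bar h_1,\dots,\bar h_j)\Big).$$
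Here $\mathrm{cum}_j$ is the polynomial that expresses $(\log f)^{(j)}$ through $f'/f,\dots,f^{(j)}/f$. It is homogeneous of degree $j$ when its $i$-th variable has degree $i$.

Conditional Jensen gives $|\bar h_i|\le C\,E_\rho[R^k\mid Y]^{i/k}$. Therefore
$$|\Theta_k|\le C\big((1+|\imath|)R^k+E_\rho[R^k\mid Y]\big).$$
Conditional expectation preserves uniform integrability, so $\Theta_k$ is regular, as is $\imath$. Hence $I$ and $E_\rho\Theta_k$ are continuous. By Fubini's theorem, the latter is the $k$-th distributional derivative of the former. So $I\in C^k$ and
$$I^{(k)}(\rho)=E_\rho\Theta_k.\tag{9}$$
The identities
$$\Theta_1=S\imath+S-\bar h_1,\qquad \Theta_2=h_2\imath+(S-\bar h_1)^2+h_2-\bar h_2$$
give (4).

**The estimation form.** Suppose that $E_\rho\|X\|^2<\infty$. By the innovation theorem [7, Theorem 7.12], $Y-\rho\int_0^\cdot\tilde X\,dt$ is a Brownian motion in the filtration of $Y$. Lemma 5, applied to the message-free encoder $\tilde X$, gives
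$$\log\bar L_\rho=\rho\int\tilde X\,dY-\tfrac12\rho^2\|\tilde X\|^2.$$
Subtracting this from $\log L_\rho$ gives the pointwise form of (2), studied in [12]:
$$\imath=\rho\int(X-\tilde X)\,dB+\tfrac12\rho^2\|X-\tilde X\|^2.$$
Multiply by $S$ and take expectations. The Itô isometry and orthogonality give
$$E\Big[S\int(X-\tilde X)\,dB\Big]=E\|X-\tilde X\|^2=\mathrm{mmse}+E\|\hat X-\tilde X\|^2.$$
Since $S\imath$ is integrable, the remaining term is integrable too. This proves (5). ∎

We record one more consequence of this argument. Suppose that $\|X\|$ is LUI and that $\phi$ is bounded with bounded continuous derivative. Then
$$I_\phi(\rho):=E_\rho\,\phi(\imath_\rho)\quad\text{belongs to }C^1(U).\tag{10}$$
Indeed, $\partial_\rho(L_\rho\phi(\imath))=L_\rho\big[S\phi(\imath)+\phi'(\imath)(S-\bar h_1)\big]$, and the expression in brackets is regular.

## 4. Proof of Theorem 2

We already know that $I_\phi$ is differentiable, so a one-sided tangent bound is enough to identify its derivative. An exponential inequality then removes the truncation $\phi$. The use of a posterior sample $W'$ is the familiar replica, or Nishimori, device.

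Write $\imath_r=\imath_r(W,Y^r)$ and $G^r=rD^r$. Put
$$H_r=-\int G^r\,dB-\tfrac12\|G^r\|^2$$
on $\{\|D^r\|<\infty\}$, and $H_r=-\infty$ elsewhere.

Under $\mathbb P'$, the law of $(W',Y^r)$ is absolutely continuous with respect to $\Lambda$. Substituting (1) into the formula of Lemma 5 therefore gives $e^{H_r}=L_r(W',Y^r)/L_r(W,Y^r)$. By Bayes' formula,
$$e^{-\imath_r}=\int e^{H_r}\,\pi(dw'),\qquad \frac{dQ_r}{d\mathbb P'}=e^{H_r+\imath_r}.\tag{11}$$

For progressive $f$, define
$$N_\rho(f)=\int f\,(dY^\rho-\rho X'dt)=\int f\,dB+\langle f,G^\rho\rangle.$$
Wherever $\|D^r\|$ and $\|D^\rho\|$ are finite,
$$H_r-H_\rho=-N_\rho(G^r-G^\rho)-\tfrac12\|G^r-G^\rho\|^2.\tag{12}$$

Under $Q_\rho$, the message $W'$ carries information about future noise, so the Itô isometry is unavailable. The next lemma replaces it.

**Lemma 8.** *Let $p,q$ be as in Theorem 2, let $\|X\|^p$ be LUI, and let $J\subset U$ be compact. Then the variables $N_\rho(f)$ under $Q_\rho$ are uniformly integrable, over all $\rho\in J$ and all progressive $f$ with $E_{Q_\rho}\|f\|^q\le1$. Moreover, whenever $E_{Q_\rho}\|f\|^2<\infty$,*
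$$|E_{Q_\rho}N_\rho(f)|\le\sqrt{2I(\rho)\,E_{Q_\rho}\|f\|^2}.\tag{13}$$

*Proof.* Write $N=N_\rho(f)$ and $v=\|f\|^2$. Apply (8) under $\mathbb P'$ to $\lambda f-G^\rho$. The exponent is $H_\rho+\lambda N-\lambda^2v/2$, so (11) gives
$$E_{Q_\rho}\exp\big(\lambda N-\tfrac12\lambda^2v-\imath_\rho\big)\le1\qquad(\lambda\in\mathbb R).\tag{14}$$
Integrate over a standard normal $\lambda$, as in the method of mixtures [1]. We obtain $E_{Q_\rho}e^\xi\le1$, where
$$\xi=\frac{N^2}{2(1+v)}-\tfrac12\log(1+v)-\imath_\rho.$$
Consequently,
$$|N|\le\sqrt{(1+v)\log(1+v)}+\sqrt{1+v}\,\sqrt{2|\imath_\rho|+2\xi_+}.$$
The first term is bounded in $L^{(1+q)/2}$, and $q>1$. In the second term, $\sqrt{1+v}$ is bounded in $L^q$. The $p$-th power of the other factor is uniformly integrable, because $|\imath|^{p/2}\le C(R^p+\zeta^{p/2})$ is LUI by Lemmas 6 and 7. Hölder's inequality proves the first claim.

Jensen's inequality in (14) gives $\lambda E_{Q_\rho}N\le\frac12\lambda^2E_{Q_\rho}v+I(\rho)$. Optimizing over $\lambda$ gives (13). ∎

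**Step 1: differentiating the truncated likelihood ratio.** Fix $\rho$, and write $Q=Q_\rho$, $N=N_\rho$ and $\delta=r-\rho$. Under $Q$, the pairs $(W,Y^\rho)$ and $(W',Y^\rho)$ have the same law. Hence $E_Q\|D^\rho\|^p$ is locally bounded. Since $q\le p$, condition $(D_q)$ gives
$$\frac{G^r-G^\rho}{\delta}=D^\rho+r\,\frac{D^r-D^\rho}{\delta}\ \longrightarrow\ \dot G:=D^\rho+\rho\dot D^\rho$$
in $L^q(Q;L^2[0,T])$. By Lemma 8, $N$ is a bounded linear map from the progressive elements of this space to $L^1(Q)$.

Put $\tau_r=\max(H_r-H_\rho,-1)$. By (12), $\tau_r/\delta\to-N(\dot G)$ in $Q$-probability. Since $\min(x^2/2,1)\le x$ for $x\ge0$,
$$|\tau_r|\le|N(G^r-G^\rho)|+\|G^r-G^\rho\|.$$
After division by $|\delta|$, the right side converges in $L^1(Q)$. So $\tau_r/\delta\to-N(\dot G)$ in $L^1(Q)$.

**Step 2: the tangent bound.** Let $\sigma_r=E_Q[\tau_r\mid\omega]\ge-1$, where the conditional expectation integrates out only $W'$. By (11) and the inequality $e^x\ge1+\max(x,-1)$,
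$$e^{\imath_\rho-\imath_r}\ge E_Q\big[e^{H_r-H_\rho}\mid\omega\big]\ge1+\sigma_r.$$

Take $\phi(x)=K\tanh(x/K)$, with $\phi(\infty)=K$, and put
$$\vartheta(x,t)=\phi\big(x-\log(1+t)\big)-\phi(x),\qquad t\ge-1.$$
Then $|\vartheta(x,t)|\le C_K|t|$ and $\partial_t\vartheta(x,0)=-\phi'(x)$. Since $\phi$ is increasing, Step 1 gives
$$I_\phi(r)-I_\phi(\rho)\le E\,\vartheta(\imath_\rho,\sigma_r)=\delta\,E_Q\big[\phi'(\imath_\rho)N(\dot G)\big]+o(\delta).$$
This holds for both signs of $\delta$, and $I_\phi$ is differentiable by (10). Therefore
$$I_\phi'(\rho)=E_Q\big[\phi'(\imath_\rho)N(\dot G)\big].$$

**Step 3: removing the truncation.** Let $K\to\infty$. Then $I_\phi\to I$ pointwise. Also $0\le\phi'\le1$, and $\phi'\to1$ uniformly on bounded sets. The family $N_\rho(\dot G)$ is LUI under $Q_\rho$ by Lemma 8, and $E|\imath_\rho|$ is locally bounded. Hence $I_\phi'(\rho)\to E_{Q_\rho}N_\rho(\dot G)$ locally uniformly. Each $I_\phi$ is $C^1$, so $I\in C^1$ and
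$$I'(\rho)=E_QN(D^\rho)+\rho\,E_QN(\dot D^\rho).$$

Finally,
$$N(D^\rho)=M(W,Y^\rho)-M(W',Y^\rho)-\rho\langle X-X',X'\rangle.$$
The first two terms are integrable and have the same law. Given $Y^\rho$, the inputs $X$ and $X'$ are independent and identically distributed. Thus
$$E_QN(D^\rho)=\rho\big(E\|X\|^2-E\|\hat X\|^2\big)=\rho\,\mathrm{mmse}.\tag{15}$$
This proves (6), and (7) follows from (13). ∎

**Proposition 9 (gain-dependent encoders).** *Allow the encoder to be $g^r$ at gain $r$, and define $D^r$ using $g^r$. Suppose that $\|X\|^2$ is LUI and $(D_2)$ holds. Suppose also that $\|D^r-D^\rho\|\le|r-\rho|\,\Xi$ for $r$ near $\rho$, where $\Xi\in L^2(\mathbb P)$ does not depend on $W'$. Then $I$ is differentiable at $\rho$, and (6) and (7) hold there.*

These hypotheses again follow from (H1) and (H2) with exponent $2$.

*Proof.* Lemmas 5–8 and identities (11), (12) and (15) remain valid. The process
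$$f_r=\frac{G^r-G^\rho}{\delta}=D^\rho+r\,\frac{D^r-D^\rho}{\delta}=D^r+\rho\,\frac{D^r-D^\rho}{\delta}$$
is bounded in mean square under both $Q_\rho$ and $Q_r$. These two measures are equivalent, since $\|D^r\|$ and $\|D^\rho\|$ are finite on the same event. Put
$$\chi_r=\frac{H_\rho-H_r}{\delta}=N_\rho(f_r)+\tfrac\delta2\|f_r\|^2=N_r(f_r)-\tfrac\delta2\|f_r\|^2.$$
By Lemma 8, along any sequence $r\to\rho$, the variables $\chi_r$ are uniformly integrable under both $Q_\rho$ and $Q_r$. By (11),
$$\mathrm{KL}(Q_\rho\|Q_r)=\delta E_{Q_\rho}\chi_r-\big(I(r)-I(\rho)\big),\qquad \mathrm{KL}(Q_r\|Q_\rho)=I(r)-I(\rho)-\delta E_{Q_r}\chi_r.$$
Both divergences are nonnegative, so the difference quotient of $I$ lies between $E_{Q_\rho}\chi_r$ and $E_{Q_r}\chi_r$. The sum of the divergences is $O(|\delta|)$, so Pinsker's inequality gives $Q_r\to Q_\rho$ in total variation. Since $\chi_r\to N_\rho(\dot G)$ in $L^1(Q_\rho)$, both expectations tend to $E_{Q_\rho}N_\rho(\dot G)$. Now apply (15) and (13). ∎

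## 5. Proofs of Theorems 3 and 4

### 5.1 Three-stage encoders

Take $T=3$; other continuous-time horizons follow by Brownian scaling. Let $W=(V_1,V_2,\dots)$ have independent entries, uniform on $[-1,1]$. Let $\psi_1,\psi_2,\dots$ be the $L^2$-normalized indicators of disjoint subintervals of $(2,3]$. Our encoders have three stages.

1. On $(0,1]$, send zero. Use $\eta_1=B_1$ to select a branch $j$ with probability $\epsilon_j$. With probability $1-\sum_j\epsilon_j$, stay silent from then on.
2. On $(1,2]$, send a constant pilot $a_j$. The output increment is $\eta_2=a_j\rho+Z$, with $Z$ standard normal.
3. On $(2,3]$, send a payload determined by $(j,\eta_2,W)$.

The first two stages are independent of $W$, and their inputs are known to the receiver. So $I$ and $\mathrm{mmse}$ are the averages over $(j,\eta_2)$ of the corresponding quantities for the payload, which is a channel without feedback.

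Let $\beta(x)=I(V_1;xV_1+Z)$, and let $\mu(x)$ be the MMSE of $V_1$ in this scalar channel. We use the following standard facts:

* $\beta(0)=0$ and $\beta'(x)=x\mu(x)$, where $\mu$ is continuous and positive [3].
* $x^2\mu(x)\le1$, by using the estimator $(xV_1+Z)/x$.
* $\log x-1\le\beta(x)\le\frac12\log(1+x^2)$ for $x>0$. The lower bound holds because the output has differential entropy at least $\log(2x)$.

### 5.2 Proof of Theorem 3

The construction is a lacunary series of Weierstrass type. Fix a smooth $8$-periodic function $c$, with values in $[0,1]$, that is positive exactly on $(-1,1)+8\mathbb Z$.

**Blocks.** For $1\le a\le b$, the *block* $(a,b)$ has pilot $a$ and the following payload and information.

| | Payload on $(2,3]$ | Information $f_{a,b}(\rho)$ |
|---|---|---|
| Discrete time | $b\,c(\eta_2)V_1$ | $E\,\beta\big(\rho b\,c(a\rho+Z)\big)$ |
| Continuous time | $c(\eta_2)\sum_{l\le b^2}V_l\psi_l$ | $\lfloor b^2\rfloor\,E\,\beta\big(\rho\,c(a\rho+Z)\big)$ |

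In both cases the input is smooth in $\rho$, and
$$\|X\|\le2b,\qquad \|\partial_\rho g(w,Y^\rho)\|\le\|c'\|_\infty ab,\qquad 0\le f_{a,b}(\rho)\le(1+\rho^2)\kappa(b).\tag{16}$$
The first two bounds also hold with the supremum over $(\rho,w)$ inside the time integral, as in (H1) and (H2). By Theorem 1, $f_{a,b}\in C^\infty(\mathbb R)$.

Fix $\rho_0>0$ and $\theta\in\{0,4\}$. Let $b\to\infty$ and $\rho\to\rho_0$, with $a\rho\equiv\theta\pmod 8$. Dominated convergence gives
$$f_{a,b}(\rho)/\kappa(b)\to\ell_\theta:=E\,u(\theta+Z).\tag{17}$$
Here $u=\mathbf 1\{c>0\}$ in discrete time, and $u=\beta(\rho_0c)$ in continuous time.

In both cases $u$ is $8$-periodic, positive on $(-1,1)$, and zero on the rest of a period. For $|y|<1$,
$$\sum_{m\in\mathbb Z}\varphi(y+8m)\ge\varphi(1)>2\sum_{m\ge0}\varphi(3+8m)\ge\sum_{m\in\mathbb Z}\varphi(y+4+8m).$$
Therefore $\ell_0>\ell_4$.

**Mixing the blocks.** Suppose we have a sequence of blocks, with assigned costs $\Gamma\ge0$, along which
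$$a\to\infty,\qquad \frac{\Gamma}{a^k\kappa(b)}\to0.\tag{18}$$
We construct a mixture of finite expected cost whose information is nowhere $k$ times differentiable.

Put $a_0=1$. Having chosen the branches $i<j$, with information functions $f_i$, set
$$C_j=\sum_{i<j}\epsilon_i\max_{[0,j]}|f_i^{(k)}|,\qquad \lambda_j=j(1+C_j).$$
Choose $(a_j,b_j)$ far enough along the sequence that, with $\epsilon_j=\lambda_j/(a_j^k\kappa(b_j))$,
$$a_j\ge2a_{j-1},\qquad \epsilon_j\Gamma_j\le2^{-j},\qquad \epsilon_j\kappa(b_j)\le2^{-j}a_{j-1}^{-k}.\tag{19}$$
Then $\sum_j\epsilon_j\le1$ and $\sum_j\epsilon_j\Gamma_j\le1$. By (16), $I=\sum_j\epsilon_jf_j$ is finite.

Fix $\rho_0>0$. Let $\rho_j$ be the least multiple of $8/a_j$ that is at least $\rho_0$, and define
$$\Delta_jf=a_j^k\sum_{m=0}^k(-1)^m\binom km f\big(\rho_j+4m/a_j\big).$$
If $I$ were $k$ times differentiable at $\rho_0$, Taylor's formula would give $\Delta_jI=O(1)$. We estimate three contributions as $j\to\infty$.

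* Branch $j$ contributes $\lambda_j\big(2^{k-1}(\ell_0-\ell_4)+o(1)\big)$, by (17).
* The earlier branches contribute at most $4^kC_j=o(\lambda_j)$ in absolute value.
* The later branches contribute $O(1)$, by (16) and (19).

So $\Delta_jI\to\infty$, and $I$ is not $k$ times differentiable at $\rho_0$.

**Part (a).** Take $a=b=x/2$ and $\Gamma=\Phi(x)$, along a sequence $x\to\infty$ that realizes the lower limit. Then (18) holds, and (16) gives the moment bound.

**Part (b).** Take $k=1$. Since $p<3$, we may replace $q$ by $\max(q,p/2)$ and still have $1/p+1/q>1$. Then $p/2\le q<p$. Put
$$a=b^{p/q-1},\qquad \Gamma=b^p=(ab)^q.$$
As $b\to\infty$ we have $a\le b$, $a\to\infty$, and
$$\Gamma/(a\kappa(b))\le b^{\,p-1-p/q}\to0.$$
So (18) holds, and (16) gives both moment bounds. Dominated convergence gives $(D_q)$. ∎

### 5.3 Proof of Theorem 4

One payload symbol $sV_l\psi_l$ contributes the vector
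$$z_s(\rho)=\big(\beta(\rho s),\ s^2\mu(\rho s)\big)$$
to $(I,\mathrm{mmse})$. The ratio $x^2\mu(x)/(2\beta(x))$ tends to $1$ as $x\to0$ and to $0$ as $x\to\infty$. The target ratio $\rho^2F_2/(2F_1)$ stays in a compact subset of $(0,1)$. Hence, for $s_1$ small enough and $s_2$ large enough,
$$(F_1,F_2)=u_1z_{s_1}+u_2z_{s_2}\quad\text{on }J,$$
with continuous, strictly positive functions $u_1,u_2$.

It remains to make the expected number of symbols of amplitude $s_i$ exactly $u_i(\rho)$. We use successive approximation from below, as in the Bernoulli factory of Keane and O'Brien [6].

Fix $i\in\{1,2\}$ and put $v_1=u_i$. Given a positive continuous $v_j$ on $J$, extend it continuously to $\mathbb R$ by constants. Define
$$\nu_j(\eta)=\Big\lfloor\frac{v_j(\eta/a_j)}{2\epsilon_j}\Big\rfloor,\qquad t_j(\rho)=\epsilon_j\,E\,\nu_j(a_j\rho+Z).$$
The function $t_j$ is continuous, being a Gaussian convolution of a bounded function. It differs from $\frac12Ev_j(\rho+Z/a_j)$ by at most $\epsilon_j$.

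We can therefore choose first $a_j\ge1$ large, and then $\epsilon_j\le2^{-j-1}a_j^{-2}$ small, so that
$$\tfrac14v_j\le t_j\le\tfrac34v_j\quad\text{on }J.$$
Put $v_{j+1}=v_j-t_j$. Then $0<v_{j+1}\le\frac34v_j$, so $\sum_jt_j=u_i$ on $J$.

Give branch $j$ probability $\epsilon_j$, pilot $a_j$, and payload $s_i\sum_{l\le\nu_j(\eta_2)}V_l\psi_l$. These branches have total probability at most $1/2$, and they contribute exactly $u_iz_{s_i}$ to $(I,\mathrm{mmse})$. Their contribution to $E\sup_\rho\|X^\rho\|^2$ is at most
$$\sum_j\Big(\epsilon_ja_j^2+\tfrac12s_i^2\max_Jv_j\Big)<\infty.$$
Combining the branches for $i=1$ and $i=2$ gives the required encoder. ∎
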